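# Composite quasianalytic functions: the sharp Jacobian bound for the loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva, Bierstone and Chow proved that a function $f$ of quasianalytic Denjoy–Carleman class $\mathcal Q_M$ which is formally composite at one point with a generically submersive $\mathcal Q_M$-map $\varphi$ is locally $g\circ\varphi$, with $g$ in a shifted class $\mathcal Q_{M^{(p)}}$. Their exponent $p$ comes from a resolution of singularities. Under a growth condition satisfied by all the Denjoy classes, we prove that one can take $p=1+\nu$, where $\nu$ is the vanishing order of the Jacobian, and that all the functions $(\partial^\beta g)\circ\varphi$ belong to $\mathcal Q_M$ itself. For each Jacobian determinant, no smaller exponent is possible. For an arbitrary quasianalytic weight the same estimates hold outside a thin set of orders of differentiation, which cannot be removed in general. As a corollary, under the growth condition, principal ideals of $\mathcal Q_M$-germs are closed in every dimension.

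## 1. Introduction

### 1.1. Setting

A *weight* is a sequence $M_k=\mu_1\cdots\mu_k$, $M_0=1$, such that, for some $D$,
$$1\le\mu_1\le\mu_2\le\cdots\to\infty,\qquad \mu_k\le D^k,\qquad \sum_k\frac1{k\mu_k}=\infty .$$
A smooth function $u$ belongs to $\mathcal Q_M(X)$ if $|\partial^\alpha u|\le C^{1+|\alpha|}\alpha!\,M_{|\alpha|}$ on each compact subset of $X$, with $C$ depending on the subset. These are all the quasianalytic Denjoy–Carleman classes closed under differentiation, except the analytic class, where there is no loss of regularity. Put $M^{(p)}_k=M_{pk}$ and $g^{(\beta)}=\partial^\beta g$. Recall that $M_iM_j\le M_{i+j}$ and that $M_k^{1/k}$ is nondecreasing.

Throughout, $\varphi:V\to W$ is a $\mathcal Q_M$-map between open subsets of $\mathbb R^m$ and $\mathbb R^n$, of rank $n$ on a dense set. Let $\nu(a)$ be the least vanishing order at $a$ of an $n\times n$ minor of $d\varphi$. It is finite and upper semicontinuous.

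### 1.2. Previous results

**Theorem 0** ([BBC, Theorem 1.1]). *Let $f\in\mathcal Q_M(V)$ and $a\in V$. Suppose that $\hat f_a=G\circ\hat\varphi_a$ for a formal series $G$ centred at $\varphi(a)$. Then there are a relatively compact neighbourhood $U$ of $a$, an integer $q\ge 1$ and a smooth $g\in\mathcal Q_{M^{(q)}}(\varphi(\overline U))$ such that $f=g\circ\varphi$ on $U$.*

There is a version for proper maps, local at a point $b$ of the target [BBC, Theorem 1.2]. Chaumat and Chollet [CC1] had treated analytic $\varphi$, assuming formal compositeness everywhere. Note that $f$ determines all derivatives of $g$ on $\varphi(U)$, because the interior of $\varphi(U)$ is dense in it.

The exponent in [BBC] is $q=1+\max|\gamma|$, where the $x^\gamma$ are the local monomial forms of the Jacobian of $\varphi$ composed with a resolution. Sharpness for the blowing-up of the plane is studied in [BBK]. For a single formal power series, the loss is studied in [CC2] and, with optimal results, in [Mo]. These pointwise results give no uniformity in the base point.

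Recently Belotto da Silva and Kiro [BK] studied the related problem of division. With $\omega_M(T)=\sup_k\log(T^k/M_k)$, they introduced conditions $(G_\sigma)$, $0\le\sigma<1$, whose conjunction is:

> **(G)** For every $\sigma\in[0,1)$ there are $R>1$, $c>0$ such that $\log\omega_M(T)-\log\omega_M(T/R)\ge cT^\sigma$ for large $T$.

They proved that, under (G), formal divisibility implies divisibility in $\mathcal Q_M$ for germs in **two** variables, and that this fails for some other weights. In more variables, division without loss was known for special divisors, such as hyperbolic polynomials [CC3]. For general divisors it was known only with a loss [BBB, Proposition 4.9].

Condition (G) holds whenever $\mu_{k^2}\le C\mu_k$ and $\mu_k\le(\log k)^{1+o(1)}$ (see §4). In particular it holds for all the Denjoy classes, where $\mu_k\asymp\log k$, $\mu_k\asymp\log k\log\log k$, and so on.

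### 1.3. New results

**Theorem A.** *For every weight $M$ there is a set $\mathcal E_M$ of positive integers, with*
$$\sum_{k\in\mathcal E_M}\frac1{k\mu_k}<\infty,\qquad\text{and}\qquad \mathcal E_M=\emptyset\ \text{ if $M$ satisfies (G)},$$
*such that the following holds. Under the hypotheses of Theorem 0, put $p=1+\nu(a)$. After shrinking $U$,*
$$\big|\partial^\alpha(g^{(\beta)}\circ\varphi)\big|\le C^{1+|\alpha|+|\beta|}\,\alpha!\,\beta!\,M_{|\alpha|+p|\beta|}\quad\text{on }\overline U \tag{1.1}$$
*whenever $|\alpha|+|\beta|\notin\mathcal E_M$. In particular, if $M$ satisfies (G), then*

- *(a) $g\in\mathcal Q_{M^{(p)}}(\varphi(\overline U))$;*
- *(b) $g^{(\beta)}\circ\varphi\in\mathcal Q_M(U)$ for every $\beta$.*

*Under (G), conclusions (a) and (b) also hold in the proper case [BBC, Theorem 1.2], over a neighbourhood of $b$, with $p=1+\max_{\varphi^{-1}(b)}\nu$.*

Thus the exceptional orders carry only a finite part of the divergent Denjoy–Carleman series.

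By the chain rule, $1+\nu(a)$ never exceeds the exponent of [BBC], and the gap can be arbitrarily large. For $\varphi=(x_1,\ x_2^3+x_1^{2N}x_2)$, the resolution chart $x_2=x_1^Nz$ gives the exponent $3N+1$. Theorem A gives $3$, which is optimal by Proposition 7.

Theorem A follows from a finer estimate. Let $\Delta_j(x)$ be the largest absolute value of a $j\times j$ minor of $d\varphi(x)$, with $\Delta_0=1$, and put
$$\rho(a,r)=r\,\frac{\sup_{|x-a|\le r}\Delta_n(x)}{\sup_{|x-a|\le r}\Delta_{n-1}(x)} .$$
Let $K\subset V$ be compact. Taylor's formula and the equivalence of norms on polynomials of bounded degree give, for $a\in K$ and small $r$,
$$c\,r^{1+\max_K\nu}\le\rho(a,r)\le Cr. \tag{1.2}$$

**Theorem B.** *Let $M$ be any weight and $K\subset V$ compact. There is $\theta=\theta(\varphi,K)\in(0,1)$ with the following properties. Let $g\in C^\infty(W)$ satisfy $g\circ\varphi\in\mathcal Q_M(V)$.*

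*(1) There are $C$ and $l_0$ such that, if $k\ge1$, $l\ge l_0$ and $l\ge k\exp(\mu_l^\theta)$, then for $a\in K$ and $|\alpha|+|\beta|\le k$,*
$$\big|\partial^\alpha(g^{(\beta)}\circ\varphi)(a)\big|\le C^{1+|\alpha|+|\beta|}\,\alpha!\,\beta!\;\mu_l^{|\alpha|}\,\rho(a,1/\mu_l)^{-|\beta|}.$$

*(2) Let $p\ge1$ be real and $c>0$. Suppose that for all small $r$, every nonempty fibre of $\varphi|_K$ contains a point $a$ with $\rho(a,r)\ge cr^p$. Then $|g^{(\beta)}|\le C^{1+|\beta|}\beta!\,M_{|\beta|}^{\,p}$ on $\varphi(K)$ whenever $|\beta|\notin\mathcal E_M$.*

To state sharpness, say that a germ $\varphi$ *loses at least $p$* if there is a smooth $g$ with $g\circ\varphi\in\mathcal Q_M$ and the following property: every Denjoy–Carleman class, closed under differentiation, whose estimates $g$ satisfies on the image of $\varphi$ contains $\mathcal Q_{M^{(p)}}$.

**Theorem C.**

1. *Let $M$ be any weight and $J$ any nonzero $\mathcal Q_M$-germ at $0\in\mathbb R^n$, of order $\nu$. Some $\mathcal Q_M$-germ $\varphi$ with $\det d\varphi=J$ loses at least $1+\nu$.*
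2. *Let the components of $\varphi$ be homogeneous polynomials of degrees $1\le w_1\le\dots\le w_n=w$, with no common real zero except $0$. Suppose $\nu(a)\le w-1$ for $a\ne0$. Then Theorem B(2) applies with $p=w$, and the germ of $\varphi$ at $0$ loses at least $w$.*
3. *For every integer $p\ge1$ there are a weight $M$, a polynomial map $\varphi:\mathbb R^3\to\mathbb R^3$ with $\nu\le2$, and a smooth $g$ with $g\circ\varphi\in\mathcal Q_M$ near $0$, such that $g\notin\mathcal Q_{M^{(p)}}(\varphi(\overline U))$ for every small neighbourhood $U$ of $0$.*

By (1), Theorem A(a) is the best possible statement in terms of the Jacobian determinant. In (2), Theorem B gives the exact class under (G), although $1+\nu(0)=1+\sum(w_i-1)$ is usually larger than $w$. By (3), the set $\mathcal E_M$ cannot be dropped for general weights. I do not claim that Theorem B is optimal for every individual map.

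**Corollary D.** *Let $M$ satisfy (G), and let $h$ and $J\neq0$ be $\mathcal Q_M$-germs at $0\in\mathbb R^n$, with $n$ arbitrary. If $\hat J$ divides $\hat h$, then $J$ divides $h$ in $\mathcal Q_M$. For an arbitrary weight, the smooth quotient satisfies the $\mathcal Q_M$-estimates in all orders outside $\mathcal E_M$.*

*Proof.* Apply Theorem A at the origin to $\varphi(x,t)=(x,J(x)t)$ and $f=h(x)t$. Differentiating $f=g\circ\varphi$ in $t$ at $t=0$ gives $h(x)=J(x)\,(\partial_{n+1}g)(\varphi(x,0))$. Now use (1.1) with $|\beta|=1$.

For an arbitrary weight, use instead Theorem B(1) with $k=|\alpha|+1$, taking for $l$ the integer that Lemma 6 attaches to $|\alpha|$ and to an exponent in $(\theta,1)$. ∎

### 1.4. Method

We approximate $f$ and $\varphi$ by entire functions at scale $1/\mu_l$. The derivatives of $g$ then become meromorphic functions, and we must show that their polar parts are negligible.

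Propagating smallness, and paying for it with the growth of the weight, is the mechanism of [BK], where it is carried out along the Puiseux branches of a plane curve. Here smallness is propagated along short *real* paths supplied by o-minimality, by descending induction on the multiplicity seen at a given scale. This works in every dimension, for non-analytic divisors, and uniformly in all powers of the divisor.

## 2. Propagation of approximate divisibility

We write $B(a,s)$ for the closed ball in $\mathbb C^n$ and $\|\cdot\|_{a,s}$ for the supremum on it. "Holomorphic on $B(a,s)$" means holomorphic near it. Put $T^j_au(z)=\sum_{|\alpha|\le j}\partial^\alpha u(a)z^\alpha/\alpha!$.

In this section $K\subset\mathbb R^n$ is a closed ball, and $J$ is of class $\mathcal Q_M$ near $K$. The integer $\nu\ge1$ bounds the vanishing order of $J$ at all points of $K$. Let $c_j(a)$ be the maximum modulus, on the complex unit sphere, of the homogeneous part of degree $j$ of $T^\nu_aJ$, and let
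$$N(a,s)=\max_{0\le j\le\nu}c_j(a)s^j .$$
Uniformly for $a\in K$ and small $s$,
$$cs^\nu\le N(a,s)\asymp\sup_{x\in\mathbb R^n,\ |x-a|\le s}|J(x)|. \tag{2.1}$$

Fix $C_0$. We consider numbers $0<\delta\le r^2$ and an entire function $P$ with
$$|P(a+z)-T^\nu_aJ(z)|\le C_0(|z|+\delta)^{\nu+1}\qquad(a\in K,\ |z|\le r). \tag{2.2}$$
We always assume $r$ small enough in terms of $J,K,\nu,C_0$. For fixed $R\ge1$, (2.1) and (2.2) give
$$\frac{P(a+sz)}{N(a,s)}=\frac{T_a^\nu J(sz)}{N(a,s)}+O(r)\qquad(|z|\le R,\ \delta\le s\le r/R). \tag{2.3}$$

**Lemma 1.** *There is $\eta=\eta(n,\nu)\in(0,1/4]$ such that, for $a\in K$ and $\delta\le s\le r$, the set*
$$\Gamma(a,s)=\{z\in B(a,s/2):|P(z)|\ge\eta N(a,s)\}$$
*satisfies $\|H\|_{a,\eta s}\le\sup_{\Gamma(a,s)}|H|$ for every $H$ holomorphic on $B(a,s)$.*

*Proof.* The polynomials $T^\nu_aJ(sz)/N(a,s)$ lie in a compact set of nonzero polynomials that depends only on $n$ and $\nu$. For each $Q$ in this set there is $v$, with $|v|\le1/4$, such that $Q(\zeta v)\ne0$ for $|\zeta|=1$. By compactness there is a uniform $\eta$ such that $v$ can be chosen with $|Q(z+\zeta v)|\ge2\eta$ for $|z|\le\eta$ and $|\zeta|=1$. By (2.3), the circles $\{a+s(z+\zeta v):|\zeta|=1\}$ lie in $\Gamma(a,s)$. Apply the maximum principle in $\zeta$. ∎

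Now let $L\ge1$ be an integer, and let $h$ be entire with $\|h\|_{a,r}\le1$ for all $a\in K$. For $s\le r$ define
$$E(a,s)=\inf\{\|h-P^LH\|_{a,s}: H\text{ holomorphic on }B(a,s)\}\le1 .$$
This quantity is monotone under inclusion of balls. Given $A$, call $(a,s)$ *pure* if for some $d\le\nu$ we have $c_j(a)s^j\le A^{-1}c_d(a)s^d$ for all $j\le\nu$ with $j\ne d$.

**Lemma 2.** *There are $A,R,C_1\ge2$ and $\kappa\in(0,1)$, depending only on $n$ and $\nu$, such that if $(a,s)$ is pure and $\delta\le s\le r/R$, then*
$$E(a,2s)\le C_1^L\,E(a,s)^\kappa .$$

*Proof.* Replace $h(z)$ by $h(a+sz)$ and $P(z)$ by $P(a+sz)/N(a,s)$. Let $Q$ be the part of degree $d$ of $T^\nu_aJ(sz)/N(a,s)$. Choose unitary coordinates $z=(z',\zeta)$ with $|Q(0,1)|=1$. There is $\lambda=\lambda(n,\nu)\in(0,1)$ such that $|Q(z)|\ge|\zeta|^d/2$ when $|z'|\le\lambda|\zeta|$.

Put $R=8/\lambda$. By purity and (2.3), $|P-Q|\le\nu R^\nu/A+O(r)$ on $B(0,R)$. This is at most $2^{-\nu-2}$ for $A$ large and $r$ small. Hence $|P|\le C$ on $B(0,R)$, and
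$$|P|\ge2^{-\nu-2}\quad\text{on }\{z\in B(0,R):|z'|\le\lambda|\zeta|,\ |\zeta|\ge1/2\}. \tag{2.4}$$
For $|z|<4$ define
$$H_1(z',\zeta)=\frac1{2\pi i}\int_{|\xi|=R/2}\frac{h(z',\xi)}{P(z',\xi)^L}\,\frac{d\xi}{\xi-\zeta},\qquad S=h-P^LH_1 .$$
By (2.4), $H_1$ is holomorphic and $\|S\|_{0,3}\le C^L$.

Suppose $h=P^LH+S_0$ on $B(0,1)$, with $H$ holomorphic. For $|z|\le\lambda/4$, (2.4) allows us to shrink the contour to $|\xi|=1/2$. Cauchy's formula for $H$ then gives
$$S(z)=S_0(z)-\frac{P(z)^L}{2\pi i}\int_{|\xi|=1/2}\frac{S_0(z',\xi)}{P(z',\xi)^L}\,\frac{d\xi}{\xi-\zeta}.$$
Taking the infimum over $H$, we obtain $\|S\|_{0,\lambda/4}\le C^LE(a,s)$. Hadamard's three circles theorem, on the lines through $0$, gives
$$E(a,2s)\le\|S\|_{0,2}\le\|S\|_{0,\lambda/4}^\kappa\,\|S\|_{0,3}^{1-\kappa},$$
with $\kappa$ depending only on $\lambda$. ∎

The restricted $\mathcal Q_M$-functions generate a polynomially bounded o-minimal structure [RSW]. We use three standard facts about such structures.

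- If $t$ is continuous and definable on a compact set $K$, there is a definable homeomorphism $\tau$ from a finite simplicial complex onto $K$ such that $t\circ\tau$ is affine on each simplex [Co, Chapter 4].
- A continuous definable map on a compact set is Hölder continuous [DM, §4].
- In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded [DM, §4].

**Lemma 3.** *Let $t:K\to[0,1]$ be continuous and definable. There are $C$ and $\theta_0\in(0,1)$ such that, for small $s$, each point of $\{t\le s\}$ is joined to a zero of $t$ by a path in $\{t\le s\}$ of length at most $Cs^{1-\theta_0}$.*

*Proof.* Take $\tau$ as above, and suppose $t(\tau(x))\le s$. The barycentric coordinates of $x$ at the vertices where $t\circ\tau>0$ have sum $O(s)$. For small $s$, deleting them and renormalizing gives a point $x_0$ of the same simplex with $t(\tau(x_0))=0$ and $|x-x_0|=O(s)$.

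The path $\tau([x,x_0])$ lies in $\{t\le s\}$. By Hölder continuity its diameter is $O(s^{1-\theta_0})$ for some $\theta_0\in(0,1)$. Its coordinates have a uniformly bounded number of intervals of monotonicity, so its length is at most a constant times its diameter. ∎

**Proposition 4.** *There are $\theta_0,c_*\in(0,1)$ and $C$, depending only on $J,K,\nu$, such that the following holds. Suppose that $0<\varepsilon\le1$ and that $E(a,\delta)\le\varepsilon$ for all $a\in K$. Then, for all $a\in K$,*
$$E(a,c_*r)\le C^L\varepsilon^{\exp(-CZ)},\qquad\text{where } Z=r^{-\theta_0}+\log(1/\delta).$$

*Proof.* **Transition radii.** For $1\le d\le\nu$, consider the ratio
$$\max_{d\le j\le\nu}c_j(a)s^j\Big/\max_{j<d}c_j(a)s^j .$$
As a function of $s>0$, it is identically $0$, identically $\infty$, or continuous and strictly increasing from $0$ to $\infty$. So there is a unique $t_d(a)\in[0,1]$ such that, for $0<s<1$, the ratio is $>1$ exactly when $s>t_d(a)$, and $<1$ exactly when $s<t_d(a)$. Both conditions are open in $a$. Hence $t_d$ is continuous, and it is clearly definable.

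Put $t_0=0$ and $t_{\nu+1}=1$. Choose $\theta_0$ so that Lemma 3 holds for $t_0,\dots,t_\nu$. For $0\le d\le\nu$ we have
$$t_d(a)\le s/A\ \text{ and }\ As<t_{d+1}(a)\quad\Longrightarrow\quad(a,s)\text{ is pure}. \tag{2.5}$$
Indeed, for $s/A<u<As$ the largest of the numbers $c_j(a)u^j$ is the one with $j=d$. Let $u\to s/A$ to treat $j<d$, and $u\to As$ to treat $j>d$.

For $0\le d\le\nu+1$, set
$$s_d=A^{2(d-\nu)}r/R,\qquad K_d=\{a\in K:t_d(a)\le s_d/A\}.$$
Then $K_0=K$. Since $r$ is small, $K_{\nu+1}=\emptyset$ and $\delta\le s_0$. By (2.5), $(a,s_d)$ is pure for $a\in K_d\setminus K_{d+1}$.

**Cost.** Say that $B(a,s)$ has *cost at most $j$* if
$$E(a,s)\le C_1^{L/(1-\kappa)}\varepsilon^{\kappa^j}.$$
This property passes to smaller balls and to larger $j$. Each $B(a,\delta)$ has cost at most $0$. By Lemma 2, doubling a pure ball with radius in $[\delta,r/R]$ raises the cost by at most $1$.

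We prove by descending induction on $d$ that $B(a,s_d)$ has cost $O(Z)$ for all $a\in K_d$. The case $d=\nu+1$ is vacuous, and the case $d=0$ is the proposition.

**Inductive step.** Let $a\in K_d$. By Lemma 3, a path in $K_d$ of length $O(r^{1-\theta_0})$ joins $a$ to a zero of $t_d$. We choose a point $a'$ on it as follows.

- If the path meets the closed set $K_{d+1}$, let $a'$ be its first point in that set. Since $2s_d\le s_{d+1}$, the ball $B(a',2s_d)$ has cost $O(Z)$ by induction.
- Otherwise let $a'$ be the endpoint. Then $t_d(a')=0$, so by (2.5) the pair $(a',s)$ is pure for all $s\le s_d$. Repeated doubling from radius $\delta$ shows that $B(a',2s_d)$ has cost $O(\log(1/\delta))$.

Now go back along the path from $a'$ to $a$ in $O(r^{-\theta_0})$ steps of length at most $s_d$. If a step goes from $x$ to $x'$, then $B(x',s_d)\subset B(x,2s_d)$. Moreover $x'\in K_d\setminus K_{d+1}$, so $(x',s_d)$ is pure. Thus passing from $B(x,2s_d)$ to $B(x',2s_d)$ raises the cost by at most $1$. The total cost is $O(Z)$. ∎

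## 3. Proof of Theorem B(1)

We need a variant of the classical holomorphic approximation of Denjoy–Carleman functions.

**Lemma 5.** *Let $u$ be of class $\mathcal Q_M$ near a compact set $K\subset\mathbb R^n$. There is $c>0$ such that, for all large $l$ with $\mu_l\le l$, some entire function $\tilde u$ satisfies*
$$|\tilde u(a+z)-T_a^{\lfloor l/2\rfloor}u(z)|\le e^{-l}\qquad(a\in K,\ |z|\le c/\mu_l).$$

*Proof.* Take a cutoff $\chi$, equal to $1$ near $K$ and supported in a fixed compact set, with $|\partial^\alpha\chi|\le C(Cl)^{|\alpha|}$ for $|\alpha|\le l$ [H, Theorem 1.4.2]. Then $|\partial^\alpha(\chi u)|\le C(Cl\mu_l)^{|\alpha|}$ for $|\alpha|\le l$. Hence the Fourier transform $v$ of $\chi u$ satisfies
$$|v(\xi)|\le C\min\{1,(\Lambda/|\xi|)^l\},\qquad \Lambda=C'l\mu_l\le C'l^2 .$$
Define $\tilde u(z)=(2\pi)^{-n}\int_{|\xi|\le e^2\Lambda}v(\xi)e^{iz\cdot\xi}\,d\xi$. We compare it with
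$$T_a^{\lfloor l/2\rfloor}u(z)=(2\pi)^{-n}\int v(\xi)e^{ia\cdot\xi}\sum_{j\le l/2}\frac{(iz\cdot\xi)^j}{j!}\,d\xi .$$
Choose $c$ so that $t:=e^2\Lambda|z|\le e^{-6}l$. Splitting the integral at $|\xi|=e^2\Lambda$ bounds the difference by
$$C\Lambda^n\sum_{j>l/2}\frac{t^j}{j!}+C\Lambda^ne^{-2l}\sum_{j\le l/2}\frac{t^j}{j!}\le C\Lambda^ne^{-2l+t}.$$
This is at most $e^{-l}$ for large $l$. ∎

### Step 0. Reductions

We may assume that $V$ is connected and that $K$ is a closed ball.

For each set $I$ of $n$ source variables whose minor $J_I$ is not identically zero, let $\psi_I=(\varphi,(x_i)_{i\notin I})$. Its Jacobian is $\pm J_I$. Each of its $(m-1)$-minors is zero or, up to sign, a minor of $d\varphi$ of size $n-1$ or $n$, and is therefore $O(\Delta_{n-1})$. Hence $\rho_\varphi\le C\max_I\rho_{\psi_I}$. Regarding $g$ as a function of $m$ variables, we reduce to the case $m=n$.

Put $f=g\circ\varphi$ and $J=\det d\varphi$, and let $\nu\ge 1$ bound the order of $J$ on $K$. Take $\theta_0$ from Proposition 4, and fix $\theta\in(\theta_0,1)$. By Theorem 0, the uniqueness of the derivatives of a solution, and compactness, there is $q\ge1$ with
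$$|g^{(\beta)}|\le C^{1+|\beta|}\beta!\,M_{q|\beta|}\quad\text{on }\varphi(K),\text{ for all }\beta. \tag{3.1}$$

Let $k,l,\alpha,\beta$ be as in the theorem. All constants below, and the meaning of "$l$ large", are independent of $a,k,l,\alpha,\beta$. Put
$$r=c_0/\mu_l,\qquad\delta=r^{q+2},\qquad L=2k,$$
where $c_0\in(0,1)$ is a small constant. Since $l\ge\exp(\mu_l^\theta)$ and $\mu_l\to\infty$, for large $l$ we have $\mu_l\le l$, and $e^{-l/2}$ is smaller than any fixed power of $r$.

### Step 1. Entire models

Write $f_a=T_a^{\lfloor l/2\rfloor}f$ and $\varphi_a=T_a^{\lfloor l/2\rfloor}\varphi$. Lemma 5 gives entire $F$ and $\Phi$ with
$$|F(a+z)-f_a(z)|+|\Phi(a+z)-\varphi_a(z)|\le Ce^{-l}\qquad(a\in K,\ |z|\le3r). \tag{3.2}$$

For $i\le j\le l$ we have $M_j\le D^{ij}\mu_l^{j-i}$. So if $c_0$ is small and $i\le\nu+2$, the terms of degree at least $i$ in $f_a$ and $\varphi_a$ sum to $O(|z|^i)$ for $|z|\le3r$. On that ball, therefore,
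$$|F(a+z)|\le C,\qquad \Phi(a+z)=T_a^{\nu+1}\varphi(z)+O\big((|z|+\delta)^{\nu+2}\big).$$
Cauchy's estimate gives
$$d\Phi(a+z)=T_a^\nu(d\varphi)(z)+O\big((|z|+\delta)^{\nu+1}\big)\qquad(|z|\le r).$$
The same relation then holds between each minor of $d\Phi$ and the corresponding minor of $d\varphi$.

In particular $P=\det d\Phi$ satisfies (2.2). Also, for $\delta\le s\le r$,
$$\|\operatorname{adj}d\Phi\|_{a,s}\le C\sup_{|x-a|\le s}\Delta_{n-1}(x). \tag{3.3}$$
Here we used the equivalence of norms on polynomials of degree at most $\nu$. The error $O(s^{\nu+1})$ is absorbed because the supremum is at least $cs^\nu$, by (2.1) and $|J|\le C\Delta_{n-1}$.

### Step 2. Lifted derivatives

On $\{P\neq0\}$ let $X_j=\sum_i(d\Phi^{-1})_{ij}\,\partial_i$, where $d\Phi^{-1}$ is the inverse matrix. Then $X_j(G\circ\Phi)=(\partial_jG)\circ\Phi$ for holomorphic $G$, and these vector fields commute. Put $Y=X^\beta/\beta!$.

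Each $PX_j$ has entire coefficients. By induction, $P^{2|\beta|}X^\beta u$ is entire whenever $u$ is entire. Hence so is $P^LYu$.

We claim that, for $u$ entire and $\delta\le s\le r$,
$$\sup_{\Gamma(a,s)}|Yu|\le\big(C/\rho(a,s)\big)^{|\beta|}\,\|u\|_{a,s}. \tag{3.4}$$
Let $z\in\Gamma(a,s)$. Since $\|P\|_{a,s}\le CN(a,s)$, Cauchy's estimate gives $|P|\ge\eta N(a,s)/2$ on a ball $B(z,cs)\subset B(a,s)$. By (2.1) and (3.3), the coefficients of the $X_j$ are at most $Cs/\rho(a,s)$ on this ball.

Apply Cauchy's estimate $j=|\beta|$ times, shrinking the radius by $cs/j$ each time. This gives $|X^\beta u(z)|\le(Cj/\rho(a,s))^j\|u\|_{a,s}$. Since $j^j\le(en)^j\beta!$, (3.4) follows.

By Lemma 1 and (1.2), with $C_2=\nu+2$ and $l$ large, we deduce that
$$\|P^LYu\|_{a,\eta s}\le s^{-C_2k}\|u\|_{a,s}\qquad(\delta\le s\le r). \tag{3.5}$$

### Step 3. Divisibility at scale $\delta$

Fix $a\in K$. Let $G_a$ be the Taylor polynomial of $g$ at $\varphi(a)$ of degree $l'=\lfloor l/(2q)\rfloor$, regarded as a function of the target variable. For large $l$ we have $l'\ge2k$.

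By (3.1) and the inequality $M_{qj}\le\mu_l^{qj}$ for $j\le l'$, we have $|G_a|\le C$ on a ball $B(\varphi(a),cr^q)$. For $|z|\le e\delta/\eta$, both $\varphi_a(z)$ and $\Phi(a+z)$ are within $O(\delta)$ of $\varphi(a)$. So they lie in the concentric ball of half the radius.

Since $f=g\circ\varphi$, the polynomial $f_a-G_a\circ\varphi_a$ vanishes at $0$ to order greater than $l'$. It is bounded by $C$ for $|z|\le e\delta/\eta$. By the Schwarz lemma it is $O(e^{-l'})$ for $|z|\le\delta/\eta$. By (3.2), replacing $f_a,\varphi_a$ by $F,\Phi$ changes it by $O(r^{-q}e^{-l})$. Hence
$$\|F-G_a\circ\Phi\|_{a,\delta/\eta}\le e^{-l/(3q)} .$$

Put
$$h=P^LYF,\qquad H_a=Y(G_a\circ\Phi)=(G_a^{(\beta)}/\beta!)\circ\Phi .$$
The entire function $h$ does not depend on $a$. By (3.5),
$$\|h\|_{a,\eta r}\le\delta^{-C_2k},\qquad\|h-P^LH_a\|_{a,\delta}\le\delta^{-C_2k}e^{-l/(3q)}\qquad(a\in K). \tag{3.6}$$

### Step 4. Divisibility at scale $r$

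Apply Proposition 4 to $\delta^{C_2k}h$, with $\eta r$ in place of $r$ and $\varepsilon=e^{-l/(3q)}$. Here $Z=O(\mu_l^{\theta_0})$. So for large $l$,
$$l\,e^{-CZ}\ge k\exp\big(\mu_l^\theta-C'\mu_l^{\theta_0}\big)\ge3qk\mu_l . \tag{3.7}$$

Call a quantity *negligible* if its modulus is at most $\delta^{-Ck}e^{-k\mu_l}$ for some constant $C$. Multiplication by $\delta^{-O(k)}$ preserves this property. Since $\log(1/\delta)=O(\log\mu_l)$, a negligible quantity has modulus at most $1$ for large $l$, uniformly in $k$.

Put $s=c_*\eta r$ and fix $a\in K$. By Proposition 4 and (3.7), there is $H$, holomorphic on $B(a,s)$, such that $h-P^LH$ is negligible on $B(a,s)$. By (3.6) and (3.7), $h-P^LH_a$ is negligible on $B(a,\delta)$.

### Step 5. Conclusion

By (2.1), $|P|^{-L}\le\delta^{-O(k)}$ on both $\Gamma(a,s)$ and $\Gamma(a,\delta)$. This has two consequences.

First, $H-YF$ is negligible on $\Gamma(a,s)$. Lemma 1, (3.4) and $\rho(a,s)\le1$ then give
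$$\|H\|_{a,\eta s}\le C\big(C/\rho(a,s)\big)^{|\beta|}. \tag{3.8}$$

Second, $H-H_a$ is negligible on $\Gamma(a,\delta)$, and hence on $B(a,\eta\delta)$ by Lemma 1. By Cauchy's estimates, the gradient of $G_a^{(\beta)}/\beta!$ is at most $\delta^{-O(k)}$ on the ball of half the radius in Step 3. With (3.2), it follows that
$$H(a+z)-G_a^{(\beta)}(\varphi_a(z))/\beta!$$
is negligible for $|z|\le\eta\delta$. By Cauchy's estimates, so are its Taylor coefficients of order at most $k$.

Since $l'\ge2k$, the $k$-jet of $G_a^{(\beta)}\circ\varphi_a$ at $0$ equals that of $g^{(\beta)}\circ\varphi$ at $a$. Using (3.8), we obtain
$$\frac{|\partial^\alpha(g^{(\beta)}\circ\varphi)(a)|}{\alpha!\,\beta!}\le\frac{|\partial^\alpha H(a)|}{\alpha!}+1\le C^{1+|\alpha|+|\beta|}\,s^{-|\alpha|}\rho(a,s)^{-|\beta|}.$$
Finally, $s$ is a fixed fraction of $1/\mu_l$. By (2.1), the numerators of $\rho(a,s)$ and $\rho(a,1/\mu_l)$ are comparable, while the denominator is monotone in the radius. So $\rho(a,s)\ge c\,\rho(a,1/\mu_l)$, and Theorem B(1) follows. ∎

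## 4. Proofs of Theorems A and B(2)

Let $\mathsf n(T)=\#\{j:\mu_j\le T\}$. Since $\omega_M(T)=\sum_j\log^+(T/\mu_j)$, for $T\ge1$ we have
$$\mathsf n(T/e)\le\omega_M(T)\le\mathsf n(T)\log T. \tag{4.1}$$

This proves the criterion for (G) stated in §1.2. Its hypotheses give $\mathsf n(CT)\ge\mathsf n(T)^2$ and $\log\mathsf n(T)\ge T^{1-o(1)}$. Hence
$$\omega_M(eCT)/\omega_M(T)\ge\mathsf n(T)/\log T\ge\exp(T^{1-o(1)}).$$

**Lemma 6.** *There is a set $\mathcal E_M$ with $\sum_{k\in\mathcal E_M}1/(k\mu_k)<\infty$, empty under (G), with the following property. For each $\theta\in(0,1)$ there is $C$ such that, for every large $k\notin\mathcal E_M$, some integer $l$ satisfies*
$$l\ge k\exp(\mu_l^\theta),\qquad\mu_l\le CM_k^{1/k}.$$

*Proof.* Suppose first that (G) holds. Use it with some $\sigma\in(\theta,1)$, and put $T=eR\mu_k$ and $l=\mathsf n(T)$. By (4.1),
$$l\log T\ge\omega_M(T)\ge e^{cT^\sigma}\omega_M(e\mu_k)\ge ke^{cT^\sigma}.$$
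Since $\mu_l\le T$, for large $k$ we get $l\ge k\exp(\mu_l^\theta)$ and $\mu_l\le eR\mu_k$.

In particular $\mu_{2k}\le C\mu_k$ for all $k$. Hence $\mu_k\le C(k/i)^{C'}\mu_i$ for $1\le i\le k$. Multiplying over $i$ and using $k^k/k!\le e^k$ gives $\mu_k\le C''M_k^{1/k}$.

For any other weight, write each nonempty set $\{k:2^j\le\mu_k<2^{j+1}\}$ as an interval of integers $[a_j,b_j]$. Put $k\in[a_j,b_j]$ in $\mathcal E_M$ if
$$k<(j+1)a_j\qquad\text{or}\qquad k>b_j\exp\big(-2^j/(j+1)^2\big).$$
These $k$ contribute at most $2^{-j}\big(2+\log(j+1)\big)+(j+1)^{-2}$ to $\sum 1/(k\mu_k)$, and this is summable in $j$.

For the remaining $k\in[a_j,b_j]$, take $l=b_j$. For large $j$ we have $2^j/(j+1)^2\ge\mu_l^\theta$, which gives the first inequality. Also $M_k\ge2^{j(k-a_j)}\ge2^{(j-1)k}$, so $\mu_l\le4M_k^{1/k}$. ∎

*Proof of Theorem B(2).* Finitely many orders can be absorbed in the constant. For large $k=|\beta|\notin\mathcal E_M$, take $l$ from Lemma 6. In each fibre, apply Theorem B(1) with $\alpha=0$ at a point where $\rho(a,1/\mu_l)\ge c\mu_l^{-p}$. ∎

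*Proof of Theorem A.* Take $g$ from Theorem 0. Choose a smaller ball $U$ around $a$ such that $f=g\circ\varphi$ near $\overline U$ and $\nu\le\nu(a)$ on $\overline U$.

For large $k=|\alpha|+|\beta|\notin\mathcal E_M$, combine Theorem B(1), (1.2) and Lemma 6. This gives (1.1), because
$$\big(M_k^{1/k}\big)^{|\alpha|+p|\beta|}\le M_{|\alpha|+p|\beta|}.$$
The finitely many remaining orders are absorbed in $C$.

Conclusion (a) is the case $\alpha=0$. Conclusion (b) follows because $M_{j+i}\le C_i^{j+1}M_j$ for fixed $i$.

In the proper case, shrink the target so that $\nu\le\max_{\varphi^{-1}(b)}\nu$ on its preimage. Cover the preimage of a compact set by finitely many coordinate balls, and argue in each as above. ∎

## 5. Sharpness

The following construction uses the classical method of summing rational functions, which goes back to Borel; see also [BBK].

**Proposition 7.** *Suppose that $\sum_i|\varphi_i(x)|^{1/w_i}\asymp|x|$ near $0$, for positive integers $w_1\le\dots\le w_n=w$. Then the germ of $\varphi$ at $0$ loses at least $w$.*

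*Proof.* Let $d=2w_1\cdots w_n$, $\Theta(y)=\sum_iy_i^{d/w_i}$ and $u=\Theta\circ\varphi$. Then $u\in\mathcal Q_M$ and $u\asymp|x|^d$ near $0$. For $0<r\le1$ put
$$g_r=\frac{r^d}{r^d+\Theta},\qquad W_j(r)=\max_{0\le i\le j}r^{-i}M_{j-i}.$$
Note that $W_iW_j\le W_{i+j}$.

Let $x$ lie in a fixed small ball around $0$, and let $t=r+|x|$. Then $r^d+u(x)\asymp t^d$. For $1\le j=|\alpha|\le d$,
$$|\partial^\alpha u(x)|\le Ct^{d-j}\le Ct^dW_j .$$
For $j>d$,
$$|\partial^\alpha u(x)|/\alpha!\le C^jM_{j-d}\le C^jt^dW_j .$$
So the Taylor series at $x$ of $(r^d+u)/(r^d+u(x))$ has constant term $1$, and its coefficients of degree $j$ are bounded by $C^jW_j$. Inverting it by the geometric series and using $W_iW_j\le W_{i+j}$, we get, uniformly in $r$ and $x$,
$$|\partial^\alpha(g_r\circ\varphi)(x)|\le C^{|\alpha|}\alpha!\,W_{|\alpha|}(r). \tag{5.1}$$

Put $r_k=1/\mu_k$ and $\varepsilon_k=M_kr_k^k=\min_iM_ir_k^i$, and define
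$$g=\sum_{k\ge1}2^{-k}\varepsilon_k\,g_{r_k}.$$
Derivatives of $g_r$ of order $j$ are locally $O(r^{-dj})$, and $\varepsilon_kr_k^{-dj}\le M_{dj}$. So $g$ is smooth. Since $\varepsilon_kW_j(r_k)\le M_j$, (5.1) gives $g\circ\varphi\in\mathcal Q_M$ near $0$.

For $j\ge1$, the Taylor coefficient of $y_n^{jd/w}$ in $g$ at $0$ is $(-1)^j\sum_k2^{-k}\varepsilon_kr_k^{-dj}$. The term $k=dj$ shows that its modulus is at least $2^{-dj}M_{dj}$.

Suppose that $g$ satisfies the estimates of a class $\mathcal Q_{M'}$ at $0$. Then $M_{wk}\le C^{k+1}M'_k$ for all multiples $k$ of $d/w$. If $\mathcal Q_{M'}$ is closed under differentiation, this inequality extends to all $k$, with a larger $C$. ∎

*Proof of Theorem C(1).* After a rotation, $\partial_n^\nu J(0)\ne0$. Put
$$\varphi(x',x_n)=\Big(x',\int_0^{x_n}J(x',t)\,dt\Big).$$
Then $\det d\varphi=J$ and $\varphi_n=O(|x|^{\nu+1})$. Also $|\varphi_n|\ge c|x|^{\nu+1}$ near $0$ in a narrow cone around the $x_n$-axis. Apply Proposition 7 with the exponents $1,\dots,1,\nu+1$. ∎

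*Proof of Theorem C(2).* Proposition 7 gives the lower bound.

For the upper bound, put $d=\sum(w_i-1)$ and $t=|a|+r$, with $a$ in a bounded set. The $(n-1)$-minors are homogeneous of degree at least $d-w+1$, so
$$\sup_{|x-a|\le r}\Delta_{n-1}\le Ct^{d-w+1}.$$
The $n$-minors are homogeneous of degree $d$, and
$$\sup_{|x-a|\le r}\Delta_n\ge c\,t^d(r/t)^{w-1}.$$
For $|a|\le r$, this holds because the supremum is at least $cr^d$. For $|a|>r$, it follows by rescaling $a$ to the unit sphere, where $\nu\le w-1$. Hence $\rho(a,r)\ge cr^w$. ∎

*Proof of Theorem C(3).* As in [BK], we replace localized quotients by polynomials and use a weight with long plateaux.

Let $N=2p+1$, $J=x_1^2+x_2^{2N}$ and $\varphi=(x_1,x_2,Jx_3)$. The Jacobian of $\varphi$ is $J$, so $\nu\le2$. On $S=[-1,1]^2$ put
$$\|v\|=\sup_\alpha\sup_S|\partial^\alpha v|/(|\alpha|!)^3 .$$
Multiplication by $J$ is continuous for this norm.

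Choose $\chi$ supported in $\{|x|\le1/2\}$, equal to $1$ near $0$, and of Gevrey order $2$, that is, with $|\partial^\alpha\chi|\le C^{1+|\alpha|}(|\alpha|!)^2$. For even $k\ge2$ let
$$v_k=\chi(kx_1,kx_2-1)/J,\qquad a_k=(0,1/k).$$
Then $\|Jv_k\|\le Ce^{Ck}$ and $|\partial_1^kv_k(a_k)|=k!\,k^{N(k+2)}$. Each fixed $C^j$-norm of $v_k$ grows at most polynomially in $k$.

Each $v_k$ is a limit of polynomials for $\|\cdot\|$. Indeed, it is compactly supported and of Gevrey order $2$. Its Gaussian regularizations obey the same Gevrey bounds and converge in every $C^j$, hence also in $\|\cdot\|$. They are entire, so they are limits of their Taylor polynomials in this norm.

Approximating $e^{-Bk}v_k$ for a large constant $B$, we obtain polynomials $u_k$ with
$$\|Ju_k\|\to0,\qquad u_k\to0\text{ in }C^\infty(S),\qquad|\partial_1^ku_k(a_k)|\ge k!\,e^{-Bk}k^{Nk}.$$

Set $k_0=0$ and $t_0=1$. For $i\ge1$ choose integers successively as follows.

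- Choose an even $k_i$, larger than $k_{i-1}$ and than the degrees of the earlier $u_{k_j}$, with $\|Ju_{k_i}\|\le2^{-i}(t_{i-1}!)^{-2}$ and $\|u_{k_i}\|_{C^{k_{i-1}}(S)}\le2^{-i}$.
- Choose $s_i>\max\{t_{i-1},\deg(Ju_{k_i})\}$.
- Choose $t_i$ with $\sum_{j=s_i}^{t_i}1/j\ge s_i^2$.

Define $\mu_j=s_i^2$ for $s_i\le j\le t_i$, and $\mu_j=j^2$ for all other $j$. This is a weight, and $M_j\le(j!)^2$.

For $j\le s_i$ we have $M_j\ge(j!/t_{i-1}!)^2$. Hence $|\partial^\alpha(Ju_{k_i})|\le2^{-i}|\alpha|!\,M_{|\alpha|}$ on $S$ for all $\alpha$. So $u=\sum_iu_{k_i}$ is smooth and $Ju\in\mathcal Q_M$ in the interior of $S$.

Take $g=u(y_1,y_2)y_3$. Then $g\circ\varphi=(Ju)x_3\in\mathcal Q_M$. For $k=k_i$, however,
$$|\partial_1^k\partial_3g(\varphi(a_k,0))|\ge k!\,e^{-Bk}k^{(2p+1)k}-1,$$
whereas $M_{p(k+1)}\le C^kk^{2pk}$. Since $a_k\to0$, the assertion follows. ∎

## References

[BBB] A. Belotto da Silva, I. Biborski, E. Bierstone, *Solutions of quasianalytic equations*, Selecta Math. 23 (2017); arXiv:1605.01425.

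[BBC] A. Belotto da Silva, E. Bierstone, M. Chow, *Composite quasianalytic functions*, Compositio Math. 154 (2018); arXiv:1709.06629.

[BBK] A. Belotto da Silva, E. Bierstone, A. Kiro, *Sharp estimates for blowing down functions in a Denjoy–Carleman class*, arXiv:2006.10580.

[BK] A. Belotto da Silva, A. Kiro, *Division and noetherianity in quasianalytic Denjoy–Carleman classes*, arXiv:2610.40265 (2026).

[CC1] J. Chaumat, A.-M. Chollet, *Sur la division et la composition dans des classes ultradifférentiables*, Studia Math. 136 (1999).

[CC2] J. Chaumat, A.-M. Chollet, *On composite formal power series*, Trans. Amer. Math. Soc. 353 (2001), 1691–1703.

[CC3] J. Chaumat, A.-M. Chollet, *Division par un polynôme hyperbolique*, Canad. J. Math. 56 (2004), 1121–1144.

[Co] M. Coste, *An Introduction to O-minimal Geometry*, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996), 497–540.

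[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Mo] A. Mouze, *Sur la composition de séries formelles à croissance contrôlée*, Ann. Sc. Norm. Super. Pisa (5) 1 (2002), 73–92.

[RSW] J.-P. Rolin, P. Speissegger, A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. 16 (2003), 751–777.
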